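\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gc}{\mathfrak c}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gee}{\mathfrak e}
\newcommand{\gf}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gC}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Moments of class number times regulator]
{Secondary terms and optimal error terms for the moments of class number
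times regulator of quadratic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate, with a power saving, every complex moment of class number times
regulator over the quadratic extensions of a number field $k$ that have
prescribed completions at finitely many places. The second moment settles a
conjecture of Taniguchi. For smoothed moments, and for unsmoothed ones when
$k=\Q$, we pass the square-root barrier and find an explicit secondary term.
This is done for all positive integral moments, and for all complex moments
given a zero-free half-plane. For the first three smoothed moments we determine
the best exponent of the remaining error that is valid for all local conditions:
it is half the supremum of the real parts of the zeros of $\zeta_k$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:int}

Let $k$ be a number field of degree $n$, with $r_1$ real places, $r_2$ complex
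places, absolute discriminant $\Delta_k$ and $w_k$ roots of unity. Write $\kappa$
for the residue of $\zeta_k(s)$ at $s=1$, and $q_v$ for the norm of a finite
place $v$.

Take a finite set $S$ of places containing the infinite ones, with finite part
$S_{\rm f}$, and a tuple $L_S=(L_v)_{v\in S}$ of separable quadratic
$k_v$-algebras. Let $\cQ(L_S)$ consist of the quadratic extensions $F/k$ with
$F\otimes k_v\cong L_v$ for $v\in S$, and put
\[
\ell=\#\{v\in S\mid L_v\text{ is a field}\}.
\]
Let $\chi_F$ be the character of $F/k$ and $D_F$ the norm of its discriminant.
Locally, $\eta_v$ is the character of $k_v^\times$ attached to $L_v$, with
$L$-factor $L(s,\eta_v)$ and conductor of norm $D(\eta_v)$. By the class number
formula, the class number $h_F$ and regulator $R_F$ of all but finitely many
$F\in\cQ(L_S)$ satisfy
\[
h_FR_F=c(L_S)\,D_F^{1/2}L(1,\chi_F),\qquad
c(L_S)=w_k\Delta_k\kappa\,2^{-r_1(F)}(2\pi)^{-r_2(F)}.
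\]
We therefore state our results for the moments of $L(1,\chi_F)$. For $z\in\C$ put
$E_v^\pm=\frac12\{(1-q_v^{-1})^{-z}\pm(1+q_v^{-1})^{-z}\}$ and
\[
\gC(z)=\frac{\kappa}{2^{r_1+r_2}}
\prod_{v\in S_{\rm f}}\frac{(1-q_v^{-1})L(1,\eta_v)^z}{2D(\eta_v)}
\prod_{v\notin S}(1-q_v^{-1})(E_v^++q_v^{-1}).
\]

\begin{thm}\label{thmA}
Let $\nu=\max\{1/2,\,n/(n+2)\}$. For every $L_S$ and every $z\in\C$,
\[
\sum_{F\in\cQ(L_S),\ D_F\le X}L(1,\chi_F)^z=\gC(z)X+O(X^{\nu+\eps}).
\]
\end{thm}

For $z=2$ the Euler factor at $v\notin S$ is $(1-q_v^{-2})^{-2}\mathfrak E_v$, where
$\mathfrak E_v=1-3q_v^{-3}+2q_v^{-4}+q_v^{-5}-q_v^{-6}$, and partial summation gives
\[
\sum_{F\in\cQ(L_S),\ D_F\le X}h_F^2R_F^2
=\tfrac12c(L_S)^2\gC(2)X^2+O(X^{1+\nu+\eps}).
\]
Taniguchi \cite[Theorem 10.12]{Ta} proved this with error $o(X^2)$ when
$\ell\ge2$, and conjectured \cite[Conjecture 10.14]{Ta} that the condition on
$\ell$ is unnecessary. Theorem \ref{thmA} proves the conjecture.

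Our main object is what lies below the square root. Let $\Theta_k$ be the
supremum of the real parts of the zeros of $\zeta_k$, and $\Theta$ the same
supremum for $\zeta_k$ and all the $L(s,\chi_F)$ together. Let $\Phi$ be a smooth
compactly supported function on $[0,\infty)$, and
$\wt\Phi(s)=\int_0^\infty\Phi(x)x^{s-1}dx$.

\begin{thm}[Theorems \ref{thm:smooth}, \ref{thm:sharp}]\label{thmB}
Let $L_S$ be arbitrary. Let $z$ be a non-negative integer, or let $\Theta<1$ and
$z$ be any complex number. Then
\begin{equation}\label{eq:main}
\sum_{F\in\cQ(L_S)}L(1,\chi_F)^z\,\Phi(D_F/X)=\gC(z)\wt\Phi(1)X+M(X)+E(X),
\end{equation}
where $M(X)$ is given explicitly by \eqref{eq:M}, and the following hold.
\begin{enumerate}
\item There is an explicit $\gB(z)\ne0$, positive for real $z$, such that
\[
M(X)=-X^{1/2}(\log X)^{z-\ell-1}
\Bigl(\frac{\gB(z)\wt\Phi(1/2)}{\Gamma(z-\ell)}+O\Bigl(\frac1{\log X}\Bigr)\Bigr).
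\]
For integral $z$, $X^{-1/2}M(X)$ is a polynomial in $\log X$, which is zero if
$z\le\ell$.
\item $E(X)\ll X^{\Theta/2+\eps}$ and $E(X)\ll X^{1/2}\exp(-c\sqrt{\log X})$ for
some $c>0$. For $z=0,1,2,3,4$ we have $E(X)\ll X^{\Theta_k/2+\eps}$.
\item If $k=\Q$, then \eqref{eq:main} also holds for the characteristic function
of $[0,1]$, with $E(X)\ll X^{1/2}\exp(-c\sqrt{\log X})$, and with
$E(X)\ll X^{1/2-\delta}$ for some $\delta>0$ if $\Theta_k<1$.
\end{enumerate}
\end{thm}

Recent preprints show that $\Theta\le7/8$ for $k=\Q$ (OpenAI \cite{OAI}), and that
$\Theta\le31/32$ (Cureton--Thorner \cite{CT}) and $\Theta<7/8$ (Liu \cite{Liu})
for every $k$. With Liu's theorem, \eqref{eq:main} holds for all $k$, $L_S$ and
$z$ with $E(X)\ll X^{7/16}$. None of our proofs uses these preprints.

For the second moment, the secondary term disappears exactly when $\ell\ge2$,
which is the hypothesis of \cite{Ta}. It is present in the two classical
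families. Summing over quadratic fields, we obtain
\begin{align*}
\sum_{F\text{ imaginary},\ D_F\le X}h_F^2
&=\frac{\pi^2}{144}\prod_p\mathfrak E_p\cdot X^2-\frac{X^{3/2}}{3\pi}+o(X^{3/2}),\\
\sum_{F\text{ real},\ D_F\le X}h_F^2R_F^2
&=\frac{\pi^4}{576}\prod_p\mathfrak E_p\cdot X^2-\frac16X^{3/2}\log X+c'X^{3/2}+o(X^{3/2})
\end{align*}
with a constant $c'$. At $X=100$ the first sum is $359$. Its main term is about
$465$, and the two terms together give about $359$.

The exponent in Theorem \ref{thmB} is the true one in the following sense.

\begin{thm}\label{thmC}
\begin{enumerate}
\item Let $z\in\{0,1,2,3\}$. The infimum of the numbers $a$ such that
$E(X)\ll X^a$ for all $L_S$ and all smooth $\Phi$ equals $\Theta_k/2$. In
particular, the Riemann hypothesis for $\zeta_k$ is equivalent to the bound
$E(X)\ll X^{1/4+\eps}$ for the second moment in all the families $\cQ(L_S)$.
\item If $\Theta=1/2$, the exponent $1/4$ cannot be lowered for any $z\in\C$.
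More precisely, for each non-real zero $\rho$ of $\zeta_k$ there is an $L_S$ such
that $\sum_{F\in\cQ(L_S)}L(1,\chi_F)^zD_F^{-s}$ has a pole at $s=\rho/2$.
\end{enumerate}
\end{thm}

We do not prove optimality for each individual $L_S$. Nor do we reach the
secondary term with a sharp cutoff when $n\ge2$; for large $n$ this is out of
reach even for $z=0$, where it is a problem of counting ideals.

The first moment was evaluated by Goldfeld--Hoffstein \cite{GH} over $\Q$ and by
Datskovsky \cite{Da} over number fields; see also Kim--Tsuzuki--Wakatsuki
\cite{KTW}. Shintani \cite{Sh} obtained secondary terms for the first moment of
class numbers of binary quadratic forms. Higher moments over $\Q$ were studied by
Wolke \cite{Wo} and Jutila \cite{Ju}, among others, and complex moments by
Granville--Soundararajan \cite{GS}. Balestrieri, Destagnol, Lyczak, Park and Rome
\cite{BDLPR} recently gave the error $O(X^{2/3+\eps})$ for positive integral
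moments of real and imaginary quadratic fields. In that classical setting our
point is not the exponent $1/2$ itself but the passage below it.

We do not use prehomogeneous vector spaces. The proof rests on Poisson summation
over quadratic characters, in the manner of Wright \cite{Wr} and
Frei--Loughran--Newton \cite{FLN}, and on the large sieve of Heath-Brown \cite{HB}
as extended by Goldmakher--Louvel \cite{GL}. The secondary term corresponds to a
polar divisor familiar from the multiple Dirichlet series of
Diaconu--Goldfeld--Hoffstein \cite{DGH}; compare Diaconu--Whitehead \cite{DW} for
the third central moment. For general $z$ there is no finite group of functional
equations. We use instead an identity, \eqref{eq:key}, which attaches a contour
integral to each character, and we move each contour as far as the zeros of that
character allow. Theorem \ref{thmC} adapts the method of proving non-vanishing
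from a pole in an auxiliary variable (see \cite{BFH}).

Section \ref{sec:not} sets up notation, and Section \ref{sec:rev} collects what we
need about quadratic characters. In Section \ref{sec:zeta} we continue the zeta
function of the family, and in Section \ref{sec:loc} we compute the local factors
of its singular part. Section \ref{sec:short} treats short intervals. Theorems
\ref{thmA} and \ref{thmB} are proved in Section \ref{sec:mea}, and Theorem
\ref{thmC} in Section \ref{sec:opt}.

\section{Notation}\label{sec:not}

We write $s=\sigma+it$. The number $\eps>0$ is arbitrarily small, and $C,c>0$ are
constants that may change from line to line. Implied constants may depend on $k$,
$S$, $z$, $\eps$ and a fixed weight $\Phi$.

Call $S$ \emph{admissible} if it contains the infinite and dyadic places and the
ring $\co_S$ of $S$-integers is principal. In Sections \ref{sec:rev}--\ref{sec:short}
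the set $S$ is admissible. The letters $\ga,\gb,\gd,\gee$ denote non-zero ideals of
$\co_S$, and $|\ga|$ is the norm. The Euler factors at $S$ are omitted in $\zeta^S$
and $L^S$, and $\kappa_S$ is the residue of $\zeta^S$ at $1$. Complex powers of
$L$-functions are continued from $\sigma>1$, where
$L^S(s,\chi)^z=\sum_\ga d_z(\ga)\chi(\ga)|\ga|^{-s}$ and $d_z(\ga)\ll|\ga|^\eps$.

By the Hilbert symbol we identify $G_v=k_v^\times/k_v^{\times2}$ with its dual, and
$\cX=k^\times/k^{\times2}$ with the group of Hecke characters of order dividing
$2$. Let $G=\prod_{v\in S}G_v$, with pairing $(\ ,\ )_S$. It has order $4^{\#S}$,
so the Fourier transform
\[
\wh g(\omega)=2^{-\#S}\sum_{\eta\in G}g(\eta)(\eta,\omega)_S
\]
is an involution. For $\chi\in\cX$ let $\chi_S\in G$ be its component at $S$, and
let $\gd_\chi$ be the part of its conductor outside $S$, a squarefree ideal. For
$v\notin S$, $\chi(v)\in\{1,-1,0\}$ is its value on the corresponding prime ideal.

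All these characters have root number $1$. Hence
\begin{equation}\label{eq:fe}
L^S(s,\chi)=\gamma(s,\chi_S)\,|\gd_\chi|^{1/2-s}L^S(1-s,\chi),
\end{equation}
where, with $D(\omega_v)=1$ at infinite places,
\[
\gamma(s,\omega)=\Delta_k^{1/2-s}\prod_{v\in S}\gamma_v(s,\omega_v),\qquad
\gamma_v(s,\omega_v)=D(\omega_v)^{1/2-s}\frac{L(1-s,\omega_v)}{L(s,\omega_v)}.
\]
The function $\gamma(s,\omega)$ is holomorphic of polynomial growth for $\sigma<1$,
is non-zero for $0<\sigma<1$, and equals $1$ at $s=1/2$. We use freely the
convexity bound and the Brauer--Siegel estimate
$|\gd_\chi|^{-\eps}\ll L^S(1,\chi)\ll|\gd_\chi|^\eps$ for $\chi\ne1$. The latter makes
our constants ineffective when $\Re z<0$.

\section{Review of quadratic characters}\label{sec:rev}

In this section we record a summation formula and some mean value estimates.

\begin{lem}\label{lem:poisson}
For a function $g$ on $G$ and squarefree ideals $\ga,\gd$,
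\begin{equation}\label{eq:P1}
\sum_{\gd_\chi=\gd}g(\chi_S)\chi(\ga)=\sum_{\gd_\psi=\ga}\wh g(\psi_S)\psi(\gd).
\end{equation}
For $v\notin S$ let $f_v$ be a function on $\{1,-1,0\}$. Write
$f_v(\pm1)=f_v^+\pm f_v^-$, and define $\wh f_v(\pm1)=f_v^+\pm f_v(0)$ and
$\wh f_v(0)=f_v^-$. If $\sum_v(|f_v^+-1|+|f_v^-|+|f_v(0)|)<\infty$, then
\begin{equation}\label{eq:P2}
\sum_{\chi\in\cX}g(\chi_S)\prod_{v\notin S}f_v(\chi(v))
=\sum_{\psi\in\cX}\wh g(\psi_S)\prod_{v\notin S}\wh f_v(\psi(v)).
\end{equation}
\end{lem}

\begin{proof}
The group $U=\co_S^\times/\co_S^{\times2}$ has order $2^{\#S}$. It embeds in $G$,
since $k$ has no unramified quadratic extension split at $S$, and it is isotropic
by the product formula. Thus $U^\perp=U$.

Both sides of \eqref{eq:P1} vanish unless $\ga$ and $\gd$ are coprime. In that
case let $a,d$ be generators. The sums run over $\chi_{du}$ and $\chi_{au}$ with
$u\in U$. The product formula gives $\chi_{au}(\gd)=(d,au)_S\chi_d(\ga)$ and
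$\chi_u(\ga)=(u,a)_S$. So the right side is
\[
\chi_d(\ga)\sum_{\eta\in G}g(\eta)\,2^{-\#S}\sum_{u\in U}(\eta d,au)_S
=\chi_d(\ga)\sum_{u\in U}g(du)(u,a)_S,
\]
which is the left side. To get \eqref{eq:P2}, multiply \eqref{eq:P1} by
$\prod_{v\mid\ga}f_v^-\prod_{v\mid\gd}f_v(0)\prod_{v\nmid\ga\gd}f_v^+$ and sum over
coprime squarefree $\ga,\gd$.
\end{proof}

The large sieve \cite[Theorem 1.1]{GL}, in dual form, states that
\[
\sum_{|\gd_\chi|\le Q}\Bigl|\sum_{|\ga|\le N}c_\ga\chi(\ga)\Bigr|^2
\ll(QN)^\eps(Q+N)\sum_\ga|c_\ga|^2
\]
if $c_\ga$ is supported on squarefree ideals. (Each $\chi\in\cX$ is a member of
the Hecke family of \cite[\S2]{GL} times one of the finitely many $\chi_u$,
$u\in U$.) Writing $\ga=\ga_0\ga_1^2$ with $\ga_0$ squarefree and using the
triangle inequality in $\ga_1$, we get for arbitrary coefficients
\begin{equation}\label{eq:LS}
\sum_{|\gd_\chi|\le Q}\Bigl|\sum_{|\ga|\le N}c_\ga\chi(\ga)\Bigr|^2
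\ll(QN)^\eps(Q+N)N\max_\ga|c_\ga|^2.
\end{equation}
The approximate functional equation expresses $L^S(s,\chi)^2$ by sums of length
$(|\gd_\chi|(2+|t|)^n)^{1+\eps}$. Exactly as in \cite[Theorem 2]{HB}, \eqref{eq:LS}
then gives
\begin{equation}\label{eq:fourth}
\sum_{\chi\ne1,\ |\gd_\chi|\le Q}|L^S(s,\chi)|^4\ll Q^{1+\eps}(2+|t|)^C
\qquad(\sigma\ge1/2).
\end{equation}

The next two lemmas are proved by classical arguments; see \cite[\S14.2]{Ti} and
\cite[Chapter 10]{IK}.

\begin{lem}\label{lem:little}
Let $\chi\ne1$ and $1/2\le\beta<1$. If $L(\cdot,\chi)$ has no zero $\rho$ with
$\Re\rho>\beta$ and $|\Im\rho-t|\le2$, then
$L^S(\sigma+it,\chi)^z\ll(|\gd_\chi|(2+|t|))^\eps$ for $\sigma\ge\beta+\eps$. The same
holds for $\zeta^S(s)(s-1)/(s+1)$.
\end{lem}

\begin{proof}
Put $\Lambda=\log(|\gd_\chi|(2+|t|))$. By the Borel--Carath\'eodory theorem,
$\log L^S\ll\Lambda$ on the disc with centre $2+it$ and radius $2-\beta-\eps/2$. On
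the concentric disc of radius $1/2$ it is bounded. The three circles theorem gives
$\log L^S\ll\Lambda^{1-c}$ on the disc of radius $2-\beta-\eps$.
\end{proof}

\begin{lem}\label{lem:density}
Let $0\le\lambda\le2/5$ and $T\ge2$. The number of $\chi\ne1$ with $|\gd_\chi|\le Q$
such that $L(s,\chi)$ has a zero $\rho$ with $\Re\rho\ge1-\lambda$ and
$|\Im\rho|\le T$ is $O(Q^{4\lambda/(1+2\lambda)+\eps}T^C)$.
\end{lem}

\begin{proof}
We may assume $Q$ large. Put $Y=Q^{2/(1+2\lambda)}$ and
$m(s,\chi)=\sum_{|\ga|\le Q}\mu(\ga)\chi(\ga)|\ga|^{-s}$. At such a zero,
\[
e^{-1/Y}+\sum_{|\ga|>Q}\frac{b_\ga\chi(\ga)}{|\ga|^\rho}e^{-|\ga|/Y}
=\frac1{2\pi i}\int_{(1/2)}L^S(s,\chi)m(s,\chi)\Gamma(s-\rho)Y^{s-\rho}ds,
\]
where $b_\ga\ll|\ga|^\eps$ does not depend on $\chi$. So the sum or the integral is
$\gg1$. By \eqref{eq:LS}, \eqref{eq:fourth} and Cauchy's inequality, the integral
is $\gg1$ for $O(Y^{\lambda-1/2}Q^{1+\eps}T^C)$ characters. If the sum is $\gg1$, then
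a block $N<|\ga|\le2N$ with $Q\le N\le Y\log^2Y$ is $\gg1/\log Q$. Bound its square
by its mean square over the disc $|s-\rho|\le1/\log Q$, enlarge the disc to a
rectangle independent of $\chi$, and apply \eqref{eq:LS}. This case occurs for
$O(Q^\eps TY^{2\lambda})$ characters. Finally
$Y^{\lambda-1/2}Q=Y^{2\lambda}=Q^{4\lambda/(1+2\lambda)}$.
\end{proof}

\begin{lem}\label{lem:approx}
Let $P_A(\chi)=\sum_{|\ga|\le A}d_z(\ga)\chi(\ga)|\ga|^{-1}$. For $1\le A\le X$,
\[
\sum_{\chi\ne1,\ |\gd_\chi|\le X}|L^S(1,\chi)^z-P_A(\chi)|^2\ll X^{1+\eps}/A.
\]
\end{lem}

\begin{proof}
Fix a small $\lambda>0$ and put $N=X^{1/\lambda}$. By Lemma \ref{lem:density}, only
$O(X^{9\lambda})$ characters have a zero with $\Re\rho>1-2\lambda$ and
$|\Im\rho|\le\log^2X+2$. Each contributes $O(X^\eps)$. For the others, take
$\int L^S(1+s,\chi)^z\Gamma(s)N^sds$ on the line $\sigma=1/\log N$ and move the part
$|t|\le\log^2X$ to $\sigma=-\lambda$. Lemma \ref{lem:little} gives
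\[
L^S(1,\chi)^z-P_A(\chi)=\sum_{A<|\ga|\le N^2}\frac{d_z(\ga)\chi(\ga)}{|\ga|}e^{-|\ga|/N}
+O(X^{-1/2}).
\]
Apply \eqref{eq:LS} to dyadic blocks of this sum. The total is
$O(X^{9\lambda+\eps}+X^{1+\eps}/A)$, and $\lambda$ is arbitrary.
\end{proof}

\section{The global zeta function and its continuation}\label{sec:zeta}

Fix $\eta\in G$ and let $g$ be the characteristic function of $\{\eta\}$.

\begin{defn}
For $\sigma>1$ we put
\[
H(s)=H_\eta(s)=\zeta^S(2s)\sum_{\chi\ne1}g(\chi_S)\frac{L^S(1,\chi)^z}{|\gd_\chi|^s}
=\sum_{m\ge1}\frac{\gh(m)}{m^s}.
\]
Thus $\gh(m)\ll m^\eps$. With $\theta_0=\max\{1/5,\Theta-1/2\}$, we define
\[
\theta=\begin{cases}
1/5&z=0,1,2,3,4,\\
\min\{\theta_0,\ 1/2-1/(z+6)\}&z=5,6,\dots,\\
\theta_0&\text{otherwise.}
\end{cases}
\]
\end{defn}

The hypothesis on $z$ in Theorem \ref{thmB} says exactly that $\theta<1/2$.

We introduce a second variable $u$, and write
\[
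\xi=1+\frac{s-u}2,\qquad x=q_v^{-s},\qquad y=q_v^{-u},\qquad
e_v=\frac{E_v^+-1}{1-x^2}.
\]
For $v\notin S$ define
\[
f_v(\pm1)=1+e_v(1-xy)\pm E_v^-q_v^{1-\xi}\,\frac{1-y^2}{1-x^2},\qquad
f_v(0)=y+e_v(y-x),
\]
and let $F_\chi(s,u)=\prod_{v\notin S}f_v(\chi(v))$, which converges for $\Re\xi>1$,
$\Re u>0$. Let
\[
C_\psi(s)=\prod_{v\mid\gd_\psi}\frac{E_v^-}{1-x^2}
\prod_{v\notin S,\ v\nmid\gd_\psi}\frac{E_v^++\psi(v)x}{1+\psi(v)x}.
\]
Since $E_v^+=1+O(q_v^{-2})$ and $E_v^-=zq_v^{-1}+O(q_v^{-2})$, the function $C_\psi$ is
holomorphic for $\sigma>0$, and is $O(|\gd_\psi|^{\eps-1})$ for $\sigma\ge1/5$.

\begin{lem}\label{lem:F}
\begin{enumerate}
\item If $1<\Re u<\sigma$, then for every function $g_1$ on $G$,
\[
\zeta^S(2u)\sum_{\chi}g_1(\chi_S)F_\chi(s,u)
=\sum_\psi\wh g_1(\psi_S)C_\psi(s)|\gd_\psi|^{(u-s)/2}L^S(u,\psi).
\]
\item We have $F_\chi(s,u)=|\gd_\chi|^{-u}L^S(\xi,\chi)^zB_\chi(s,u)$, where $B_\chi$ is an
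absolutely convergent Euler product in the region
\[
\sigma>0,\quad\Re u>0,\quad\Re\xi>1/2,\quad\Re(\xi+2s)>1,\quad\Re(\xi+2u)>1.
\]
It is bounded, uniformly in $\chi$, when $(\sigma,\Re u)$ stays in a compact subset
of this region. Moreover $B_\chi(s,s)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have
\[
\wh f_v(\pm1)=(1\pm y)(1+e_v\mp xe_v)=\frac{1-y^2}{1\mp y}\cdot\frac{E_v^+\pm x}{1\pm x},
\qquad
\wh f_v(0)=(1-y^2)\frac{E_v^-q_v^{(u-s)/2}}{1-x^2}.
\]
So (1) follows from \eqref{eq:P2}. The factor of $B_\chi$ at $v$ is
$f_v(\pm1)(1\mp q_v^{-\xi})^z$ or $f_v(0)/y=1+e_v(1-q_v^{2-2\xi})$. In either case it is
\begin{equation}\label{eq:B}
1+O\bigl(q_v^{-2}+q_v^{-2\Re\xi}+q_v^{-\Re(\xi+2s)}+q_v^{-\Re(\xi+2u)}\bigr).
\end{equation}
At $u=s$ we have $\xi=1$ and $f_v(\pm1)=E_v^+\pm E_v^-=(1\mp q_v^{-1})^{-z}$, so every
factor is $1$.
\end{proof}

Let $g^*(s,\cdot)$ be the Fourier transform of $\wh g(\cdot)\gamma(s,\cdot)$, and let
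$W(w)=e^{w^2}/w$. We put
\[
\Omega_\chi(s,u)=\zeta^S(2u)F_\chi(s,u)
\bigl\{g(\chi_S)W(u-s)+g^*(1-u,\chi_S)W(u+s-1)\bigr\}.
\]
Since $g^*(1/2,\cdot)=g$ and $W$ is odd, the braces vanish at $u=1/2$ (for
$s\ne1/2$), which cancels the pole of $\zeta^S(2u)$. The residue of $\Omega_1$ at
$u=1-s$ is
\begin{equation}\label{eq:R}
R(s)=R_\eta(s)=g^*(s,1)\,\zeta^S(2-2s)\,\zeta^S(s+\tfrac12)^z\,B_1(s,1-s).
\end{equation}
In the strip $\theta<\sigma<3/4$ this is $(s-1/2)^{-z-1}$ times a holomorphic
function. We also set
\[
\gc=2^{-\#S}\kappa_SC_1(1)=2^{-\#S}\kappa_S\prod_{v\notin S}\frac{E_v^++q_v^{-1}}{1+q_v^{-1}}.
\]

\begin{prop}\label{prop:cont}
Suppose $\theta<1/2$. Then $H(s)-\gc/(s-1)$ continues holomorphically to
$\sigma>3/5$, and $H(s)-R(s)$ continues holomorphically to $\theta<\sigma<3/4$. For
each $\delta>0$ we have $H(s)\ll|t|^C$ when $\sigma\ge\theta+\delta$ and $|t|\ge1$.
\end{prop}

\begin{proof}
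We begin with an identity. Let $1<c<\sigma$ and
$J_\chi(s)=\frac1{2\pi i}\int_{(c)}\Omega_\chi(s,u)\,du$. Put
$\varphi_\psi(u)=|\gd_\psi|^{u/2}L^S(u,\psi)W(u-s)$. Lemma \ref{lem:F}(1) and
\eqref{eq:fe} give, with absolute convergence,
\[
\sum_{\chi\in\cX}J_\chi(s)=\sum_\psi\wh g(\psi_S)C_\psi(s)|\gd_\psi|^{-s/2}
\frac1{2\pi i}\int_{(c)}\bigl(\varphi_\psi(u)-\varphi_\psi(1-u)\bigr)du.
\]
The last integral, with its factor $1/2\pi i$, is the sum of the residues of
$\varphi_\psi$ in $1-c<\Re u<c$. This is $0$ for $\psi\ne1$ and $\kappa_SW(1-s)$ for
$\psi=1$.

Fix a small $\delta>0$, and then a much smaller $\eps$. We distinguish three cases:
\begin{enumerate}
\item[(i)] $z\in\{0,1,2,3,4\}$, where we put $b=3/5$;
\item[(ii)] any other $z$ with $\theta=\theta_0$, where we put $b=\max\{3/5,\Theta\}+\eps$;
\item[(iii)] the remaining integers $z\ge5$, where we put $b=1-1/(z+6)$.
\end{enumerate}
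For $\chi\ne1$, the function $L^S(\xi,\chi)^z$ is holomorphic of polynomial growth
in $\Re\xi\ge b$. Define
\[
I_\chi(s)=\frac1{\pi i}\int_{\Re\xi=b}\Omega_\chi(s,s+2-2\xi)\,d\xi,
\]
which is $\frac1{2\pi i}\int\Omega_\chi\,du$ on the line $\Re u=\sigma+2(1-b)$. For
$\sigma>1$, the difference $I_\chi-J_\chi$ is the residue at $u=s$. By Lemma
\ref{lem:F}(2) this is the term of $H(s)$ indexed by $\chi$. Therefore
\begin{equation}\label{eq:key}
H(s)=\sum_{\chi\ne1}I_\chi(s)+J_1(s)+2^{-\#S}\kappa_SC_1(s)W(s-1).
\end{equation}

The last term is holomorphic for $\sigma>0$, apart from the pole $\gc/(s-1)$. In
$J_1$ we have $\Re\xi>1$ as long as $c<\sigma$. Moving to $c=3/5$ continues $J_1$ to
$\sigma>3/5$. For $3/5<\sigma<3/4$ we move on to $c=1/10$, crossing only the pole
$u=1-s$:
\begin{equation}\label{eq:J}
J_1(s)=R(s)+\frac1{2\pi i}\int_{(1/10)}\Omega_1(s,u)\,du.
\end{equation}
This integral is holomorphic for $1/5\le\sigma\le3/4$. All these terms grow
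polynomially in $t$; for $R$ we use Lemma \ref{lem:little} or convexity.

It remains to sum the $I_\chi$ for $\theta+\delta\le\sigma\le2$. Here
$b<\min\{1,\sigma+1/2\}$. So for $3/5\le\Re\xi\le b$ we stay away from the poles
$\xi=1$ and $\xi=s+1/2$, and $\Re u>1/2$. In particular $I_\chi$ is holomorphic.
With $\tau=\Im\xi$ and $Q\le|\gd_\chi|<2Q$, the integrand is
\begin{equation}\label{eq:Om}
\ll Q^{-\sigma-2(1-\Re\xi)}\,|L^S(\xi,\chi)^z|\,(2+|t|+|\tau|)^C
\bigl(e^{-4\tau^2}+e^{-4(\tau-t)^2}\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:dyadic}
\sum_{\chi\ne1,\ Q\le|\gd_\chi|<2Q}|I_\chi(s)|\ll Q^{\theta-\sigma+O(\eps)}(2+|t|)^C,
\end{equation}
which will finish the proof. In case (i) this follows from \eqref{eq:Om},
\eqref{eq:fourth} and H\"older's inequality, since $1-2(1-b)=1/5$.

In the other cases let $T=2+|t|+\log Q$. Let $\beta_\chi$ be the maximum of $3/5$
and the real parts of the zeros of $L(\cdot,\chi)$ with $|\Im\rho|\le3T$. Suppose
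$\beta_\chi+\eps\le b$, as is always true in case (ii). Move the part $|\tau|\le2T$
of the contour to $\Re\xi=\beta_\chi+\eps$. The horizontal segments and the tails
are negligible because of the Gaussian factors, and Lemma \ref{lem:little} gives
\[
I_\chi(s)\ll Q^{-\sigma-2(1-\beta_\chi)+O(\eps)}T^C.
\]
Divide the range of $\beta_\chi$ into intervals of length $\eps$. In the first
interval we count characters trivially, and in the others by Lemma
\ref{lem:density}. Since
\[
\max_{\lambda\ge0}\Bigl(\frac{4\lambda}{1+2\lambda}-2\lambda\Bigr)=3-2\sqrt2<\frac15,
\]
these characters contribute $O(Q^{1/5-\sigma+O(\eps)}T^C)$.

In case (iii) put $\lambda=1/(z+6)$. The characters with $\beta_\chi+\eps>b$ number
$O(Q^{4\lambda+O(\eps)}T^C)$. For them we keep the line $\Re\xi=b$, on which
$L^S(\xi,\chi)^z\ll Q^{z\lambda/2+\eps}(2+|\tau|)^C$ by convexity. They contribute
$Q^{(z+4)\lambda/2-\sigma+O(\eps)}T^C$, and $(z+4)\lambda/2=1/2-\lambda=\theta$. This
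proves \eqref{eq:dyadic}.
\end{proof}

\section{Computation of the local factors of the singular part}\label{sec:loc}

We now find the exact order of $R_\eta$ at $s=1/2$. By definition,
\[
g^*(s,1)=\Delta_k^{1/2-s}\prod_{v\in S}\gf_v(s,\eta_v),\qquad
\gf_v(s,\eta_v)=\frac1{\#G_v}\sum_{\omega\in G_v}(\eta_v,\omega)_v\,\gamma_v(s,\omega).
\]

\begin{lem}\label{lem:local}
We have $\gf_v(1/2,1)=1$. If $\eta_v\ne1$, then $\gf_v(1/2,\eta_v)=0$ and
$\gf_v'(1/2,\eta_v)>0$. At a real place this derivative is $\pi/2$.
\end{lem}

\begin{proof}
The values follow from $\gamma_v(1/2,\omega)=1$. For the derivative we use
\[
\gamma_v'(1/2,\omega)=-\log D(\omega)-2\frac{L'}{L}(1/2,\omega).
\]
At a real place we get
$\frac12\{\frac{\Gamma'}\Gamma(\frac34)-\frac{\Gamma'}\Gamma(\frac14)\}=\frac\pi2$.
Let $v$ be finite, and let $U_j\subset G_v$ be the image of the $j$-th unit group
($j\ge0$). Then $D(\omega)=q_v^{f}$, where $f$ is the number of $j$ such that
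$\omega$ is non-trivial on $U_j$. Also $-\frac{L'}{L}(1/2,\omega)$ vanishes for ramified
$\omega$, and is $\log q_v\sum_{j\ge1}(\pm1)^jq_v^{-j/2}$ for the two unramified ones.
By orthogonality,
\[
\frac{\gf_v'(1/2,\eta_v)}{\log q_v}=\sum_{j:\ \eta_v\in U_j}\frac1{\#U_j}
+\frac4{\#G_v}\sum_{\substack{j\ge1\\ j\equiv\operatorname{ord}_v\eta_v\ (2)}}q_v^{-j/2}>0.
\qedhere
\]
\end{proof}

As $s\to1/2$ we have $\zeta^S(2-2s)/\zeta^S(2s)\to-1$ and $B_1(s,1-s)\to1$. So if
$\ell(\eta)$ is the number of $v\in S$ with $\eta_v\ne1$, then \eqref{eq:R} gives
\begin{equation}\label{eq:lead}
\frac{R_\eta(s)}{\zeta^S(2s)}=-\kappa_S^z\prod_{\eta_v\ne1}\gf_v'(\tfrac12,\eta_v)\cdot
(s-\tfrac12)^{\ell(\eta)-z}\bigl(1+O(s-\tfrac12)\bigr).
\end{equation}

\section{Sums over short intervals}\label{sec:short}

The estimates of this section hold for every $z\in\C$, and will let us remove the
smoothing. Let $T\ge1$. By a \emph{weight of scale $T$} we mean a smooth function
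$\phi$, supported in a subinterval of $[1/4,1]$ of length at most $1/T$, with
$\phi^{(j)}\ll_jT^j$ for all $j\ge0$.

\begin{lem}\label{lem:landau}
For a weight $\phi$ of scale $T$, for $\psi\in\cX$ and $Y\ge1$,
\[
\sum_\gd\psi(\gd)\phi(|\gd|/Y)=1_{\psi=1}\,\kappa_SY\int\phi
+O\bigl(|\gd_\psi|^{1/2+\eps}T^{(n-1)/2+\eps}\bigr).
\]
\end{lem}

\begin{proof}
The error is $\frac1{2\pi i}\int_{(-\eps)}L^S(s,\psi)\wt\phi(s)Y^sds$. If $x_0$ is in the
support of $\phi$, then on this line $\wt\phi(s)=x_0^{it}\phi_1(t)$, where $T\phi_1(t)$
and $T^2\phi_1'(t)$ are $O_j((1+|t|/T)^{-j})$. Apply \eqref{eq:fe}, and expand
$L^S(1-s,\psi)$ and the finite part of $\gamma$ into absolutely convergent series.
By Stirling's formula the infinite part of $\gamma$ is
\[
c_\pm|t|^{n(1/2+\eps)}\exp(-int\log|t|+ic''t)(1+O(1/|t|))\qquad(\pm t\ge1),
\]
with $c''$ real. In each term the phase has second derivative $-n/t$. By the second
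derivative test, the range $V\le|t|\le2V$ contributes
\[
\ll|\gd_\psi|^{1/2+\eps}\,V^{(n+1)/2+n\eps}\,T^{-1}(1+V/T)^{-j}.
\]
Sum over dyadic $V\ge1$, and estimate the range $|t|\le1$ trivially.
\end{proof}

\begin{prop}\label{prop:short}
If $\phi$ is a weight of scale $T\ll X^{2/(n+2)}$, then
\[
\sum_m\gh(m)\phi(m/X)=\gc X\int\phi+O(X^{1/2+\eps}T^{(n-2)/4}).
\]
\end{prop}

\begin{proof}
We may assume $X$ large. Put $A=XT^{-n/2}$ and
$n_\chi=\sum_\gee\phi(|\gd_\chi\gee^2|/X)$. The sum in question is
$\sum_{\chi\ne1}g(\chi_S)n_\chi L^S(1,\chi)^z$.

Let $r(d)$ count the integers $e\ge1$ such that $de^2/X$ lies in the interval
supporting $\phi$. Then $\sum_dr(d)\ll X^{1+\eps}/T$ and $r(d)\le1+O(\sqrt{X/d}/T)$, so
$r(d)(r(d)-1)\ll X/(dT^2)$. As there are $O(m^\eps)$ ideals of norm $m$, we get
$\sum_\chi|n_\chi|^2\ll X^{1+\eps}/T$. By Cauchy's inequality and Lemma
\ref{lem:approx}, replacing $L^S(1,\chi)^z$ by $P_A(\chi)$ costs
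$X^{1+\eps}(AT)^{-1/2}=X^{1/2+\eps}T^{(n-2)/4}$. Including $\chi=1$ then costs
$O(X^\eps(1+X^{1/2}/T))$, which is also acceptable.

Let $|\ga|\le A$, and write $\ga=\ga_0\ga_1^2$ with $\ga_0$ squarefree. By
\eqref{eq:P1}, with $x=q_v^{-s}$,
\[
\zeta^S(2s)\sum_\chi\frac{g(\chi_S)\chi(\ga)}{|\gd_\chi|^s}
=\sum_{\gd_\psi=\ga_0}\wh g(\psi_S)L^S(s,\psi)
\prod_{v\mid\ga_0}\frac1{1-x^2}\prod_{v\mid\ga,\ v\nmid\ga_0}\frac1{1+\psi(v)x}.
\]
The finite products expand as a Dirichlet series over ideals $\gb\mid\ga^\infty$,
with coefficients at most $1$ in modulus. There are $O(X^\eps)$ such ideals with
$|\gb|\le X$, and the others have $\sum|\gb|^{-1}\ll X^{\eps-1}$. Lemma
\ref{lem:landau} with $Y=X/|\gb|$ now gives
\[
\sum_\chi g(\chi_S)n_\chi\chi(\ga)
=1_{\ga_0=(1)}\,2^{-\#S}\kappa_S\prod_{v\mid\ga}\frac1{1+q_v^{-1}}\cdot X\int\phi
+O(X^\eps|\ga|^{1/2}T^{(n-1)/2}).
\]
Multiply by $d_z(\ga)/|\ga|$ and sum over $|\ga|\le A$. The errors total
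$X^\eps A^{1/2}T^{(n-1)/2}=X^{1/2+\eps}T^{(n-2)/4}$. Extending the main term to all
squares $\ga$ costs $O(X^{1+\eps}T^{-1}A^{-1/2})$. The completed sum is $\gc X\int\phi$,
because $\sum_{j\ge0}d_z(\mathfrak p_v^{2j})q_v^{-2j}=E_v^+$.
\end{proof}

\section{The mean value theorem}\label{sec:mea}

Now let $S$ and $L_S$ be arbitrary, and choose an admissible $S'\supset S$. We apply
the preceding sections to $S'$ and to each $\eta\in\prod_{v\in S'}G_v$ extending the
tuple given by $L_S$. With
$p_\eta(s)=\prod_{v\in S'_{\rm f}}L(1,\eta_v)^zD(\eta_v)^{-s}$, we have
\begin{equation}\label{eq:Z}
Z(s):=\sum_{F\in\cQ(L_S)}\frac{L(1,\chi_F)^z}{D_F^s}
=\sum_\eta p_\eta(s)\frac{H_\eta(s)}{\zeta^{S'}(2s)}.
\end{equation}
Serre's mass formula \cite{Se} says that the sum of $D(\eta_v)^{-1}$ over the
ramified $\eta_v$ is $2/q_v$. So
$\sum_{\eta_v}L(1,\eta_v)^z/(2D(\eta_v))=E_v^++q_v^{-1}$ for $v\in S'\setminus S$, and
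\begin{equation}\label{eq:C}
\sum_\eta p_\eta(1)\,\frac{\gc}{\zeta^{S'}(2)}=\gC(z).
\end{equation}

Fix a smooth non-decreasing $\Psi$ with $\Psi(x)=0$ for $x\le0$ and $\Psi(x)=1$ for
$x\ge1$. Put $\Phi_T(x)=\Psi(T(1-x))$. For $T\ge2$, the difference
$\Phi_{2T}-\Phi_T$ is a weight of scale $T$, and $1_{[0,1]}-\Phi_T$ is supported in
$[1-1/T,1]$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $T\asymp X^{2/(n+2)}$ be a power of $2$, with $T\ge2$. For $x>0$,
\[
\Phi_T(x)=\sum_{i\ge0}\bigl(\Phi_2(2^ix)-\Phi_2(2^{i+1}x)\bigr)
+\sum_{2\le2^j<T}\bigl(\Phi_{2^{j+1}}(x)-\Phi_{2^j}(x)\bigr).
\]
Apply Proposition \ref{prop:short} to each piece. The remainder $1_{[0,1]}-\Phi_T$
contributes $O(X^{1+\eps}/T)$. Hence $\sum_{m\le X}\gh(m)=\gc X+O(X^{\nu+\eps})$.
Since $\nu\ge1/2$, convolution with the coefficients of $1/\zeta^{S'}(2s)$ gives
\[
\sum_{\chi\ne1,\ \chi_{S'}=\eta,\ |\gd_\chi|\le X}L^{S'}(1,\chi)^z
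=\frac{\gc X}{\zeta^{S'}(2)}+O(X^{\nu+\eps}).
\]
Replace $X$ by $X/\prod_{v\in S'}D(\eta_v)$, sum over $\eta$, and use \eqref{eq:C}.
\end{proof}

\begin{defn}
Suppose $\theta<1/2$, and put $\vartheta=\max\{\theta,\Theta_k/2\}$. We define
\begin{equation}\label{eq:M}
Z_0(s)=\sum_\eta p_\eta(s)\frac{R_\eta(s)}{\zeta^{S'}(2s)},\qquad
M(X)=\frac1{2\pi i}\int_{\mathcal L}Z_0(s)\wt\Phi(s)X^sds.
\end{equation}
If $z$ is an integer, $\mathcal L$ is a small positively oriented circle about $1/2$.
Otherwise $\vartheta<1/2$, and $\mathcal L$ is the loop that starts at
$\vartheta+\eps$, runs below the real axis, turns around $1/2$, and returns above
the axis. We also put
\[
\gB(z)=\kappa^z\prod_{v\in S,\ \eta_v\ne1}\gf_v'(\tfrac12,\eta_v)
\prod_{v\in S_{\rm f},\ \eta_v\ne1}
\frac{\{(1-q_v^{-1})L(1,\eta_v)\}^z}{D(\eta_v)^{1/2}}.
\]
\end{defn}

Note that $\vartheta\le\Theta/2$, and that $\vartheta=\Theta_k/2$ for $z=0,\dots,4$. So
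the next theorem contains parts (1) and (2) of Theorem \ref{thmB}.

\begin{thm}\label{thm:smooth}
Suppose $\theta<1/2$. Then \eqref{eq:main} holds with $E(X)\ll X^{\vartheta+\eps}$ and
$E(X)\ll X^{1/2}\exp(-c\sqrt{\log X})$, and $M(X)$ has the properties stated in
Theorem \ref{thmB}(1).
\end{thm}

\begin{proof}
The left side of \eqref{eq:main} is $\frac1{2\pi i}\int_{(2)}Z(s)\wt\Phi(s)X^sds$. By
Proposition \ref{prop:cont} and \eqref{eq:C}, $Z$ has a simple pole at $1$ with
residue $\gC(z)$, and $Z-Z_0$ is holomorphic for $\vartheta<\sigma<3/4$. By Lemma
\ref{lem:little}, $Z$ grows polynomially in $\sigma\ge\vartheta+\eps$. Moving the
contour to $\sigma=\vartheta+\eps$, around the cut if there is one, gives the first
bound.

The second bound is a consequence unless $\Theta_k=1$. In that case $z$ is a
non-negative integer and $H_\eta$ is meromorphic in $\sigma>\theta$. We then move to
$\sigma=1/2-c/\log(2+|t|)$, where $1/\zeta_k(2s)\ll\log(2+|t|)$ by the classical
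zero-free region, and split the integral at $|t|=\exp\sqrt{\log X}$.

Exactly one $\eta$ has $\ell(\eta)=\ell$, namely the one that is trivial on
$S'\setminus S$. All the others have $\ell(\eta)>\ell$. Thus \eqref{eq:lead} gives
\[
Z_0(s)=-\gB(z)(s-\tfrac12)^{\ell-z}\bigl(1+O(s-\tfrac12)\bigr),
\]
with a holomorphic last factor. By Lemma \ref{lem:local}, $\gB(z)$ is non-zero, and
positive for real $z$. The assertions on $M(X)$ follow from Hankel's formula for
$1/\Gamma$, or from the residue theorem when $z$ is an integer.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $k=\Q$ and $\theta<1/2$. Then \eqref{eq:main} holds for $\Phi=1_{[0,1]}$ and
$\wt\Phi(s)=1/s$, with $E(X)\ll X^{1/2}\exp(-c\sqrt{\log X})$. If $\Theta_k<1$, then
$E(X)\ll X^{1/2-\delta}$ for some $\delta>0$.
\end{thm}

\begin{proof}
It is enough to treat one $\eta$. We have $\wt\Phi_T(s)\ll_jT^j(1+|t|)^{-j}$ for
$1/5\le\sigma\le2$, and $\wt\Phi_T(s)=1/s+O(1/T)$ on compact sets. Loops around $1/2$
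will be taken at distance comparable to $1/\log X$ from the cut, so that $R_\eta$
and $Z_0$ are $O((\log X)^C)$ on them.

We first sum $\gh$. Fix $\sigma_0\in(\theta,1/2)$, and let $T\asymp X^{\delta_0}$ be a
power of $2$, with $\delta_0>0$ small. By Proposition \ref{prop:cont},
\[
\sum_m\gh(m)\Phi_T(m/X)=\gc X\int\Phi_T+M_1(X)+O(T^CX^{\sigma_0}+X^{1/2+\eps}/T),
\]
where $M_1(X)=\frac1{2\pi i}\int R_\eta(s)X^s\,ds/s$ on the loop from $\sigma_0$ around
$1/2$. Decompose $1_{[0,1]}-\Phi_T$ into weights of scales $T,2T,4T,\dots$ up to
about $X^{2/3}$, and a remainder. Since $n=1$, Proposition \ref{prop:short} evaluates
its contribution with error $O(X^{1/2+\eps}T^{-1/4}+X^{1/3+\eps})$. So for some
$\delta\in(0,1/4)$,
\begin{equation}\label{eq:hsum}
\sum_{m\le X}\gh(m)=\gc X+M_1(X)+O(X^{1/2-\delta}),\qquad
M_1'(X)\ll X^{-1/2}(\log2X)^C.
\end{equation}

Now let $2\le Y\le X^{1/10}$, take $T=Y^3$, and put $\phi=1_{[0,1]}-\Phi_T$. This
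function has bounded total variation. By \eqref{eq:hsum} and partial summation,
\[
\sum_m\gh(m)\phi(m/x)=\gc x\int\phi+O\bigl(x^{1/2}(\log2x)^C/T+x^{1/2-\delta}\bigr)
\qquad(x\ge1).
\]
We use this in
\[
\sum_{\chi\ne1,\ \chi_{S'}=\eta}L^{S'}(1,\chi)^z\phi(|\gd_\chi|/X)
=\sum_e\mu(e)\sum_m\gh(m)\phi(me^2/X),
\]
where $e$ is prime to $S'$, for the terms $e\le X^{1/2}/Y$. The other terms have
$m<Y^2$, and contribute
$\ll\sum_{m<Y^2}|\gh(m)|(1+\sqrt{X/m}/T)\ll X^{1/2}/Y$. The whole sum is therefore
\[
\frac{\gc X}{\zeta^{S'}(2)}\int\phi+O\bigl(X^{1/2}(\log X)^CY^{-2\delta}\bigr).
\]
The sum with weight $\Phi_T$ is evaluated by the proof of Theorem \ref{thm:smooth},
with the error multiplied by $T^C$. Replacing $\wt\Phi_T(s)$ by $1/s$ in $M(X)$ costs
$O(X^{1/2}(\log X)^C/T)$. Take $Y=\exp(c_1\sqrt{\log X})$, or $Y=X^{c_1}$ if
$\Theta_k<1$, with $c_1$ small.
\end{proof}

For $k=\Q$ and $S=\{\infty\}$ we have $(\ell,\gB(z),c(L_S))=(1,\pi/2,1/\pi)$ for
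imaginary fields and $(0,1,1/2)$ for real fields. The two formulas for quadratic
fields in Section \ref{sec:int} follow by partial summation.

\section{The optimal exponent}\label{sec:opt}

By \eqref{eq:Z}, a zero $\rho$ of $\zeta_k$ gives a pole of $Z(s)$ at $\rho/2$ unless
the numerator vanishes there. We show that it cannot vanish for all local
conditions.

\begin{prop}\label{prop:nonvan}
Let $1/4\le\Re s_0<1/2$ and $\zeta_k(s_0+1/2)\ne0$. Suppose that $z\in\{0,1,2,3\}$, or
that $\Theta=1/2$ and $s_0$ is not real. Then $H_\eta(s_0)\ne0$ for some admissible
$S$ and some $\eta$.
\end{prop}

\begin{proof}
Assume that $H_\eta(s_0)=0$ for all admissible $S$ and all $\eta$. Fix an admissible
$S$ containing all places of norm at most $q_0$, where $q_0$ is chosen below. The
numbers $g^*(s_0,1)$, as $\eta$ varies, form a constant multiple of the Fourier
transform of the non-zero function $\gamma(s_0,\cdot)$. So we can fix $\eta$ with
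$g^*(s_0,1)\ne0$.

Let $\Re\alpha>1$, and let $\cP$ be a set of places outside $S$. Put
$a_v=q_v^{-\alpha}$ for $v\in\cP$ and $a_v=0$ otherwise, and consider
\[
H^{\cP}(s,\alpha)=\zeta^S(2s)\sum_{\chi\ne1}g(\chi_S)\frac{L^S(1,\chi)^z}{|\gd_\chi|^s}
\prod_{v\notin S}(1-\chi(v)a_v)^{-1}.
\]
If $\cP$ is finite, this is a linear combination of the functions $H_{\eta'}(s)$
belonging to $S\cup\cP$, with coefficients holomorphic in $\sigma>0$. Hence
$H^{\cP}(s_0,\alpha)=0$ for finite $\cP$.

We repeat Section \ref{sec:zeta} with $E_v^\pm$ redefined by
\[
E_v^+\pm E_v^-=(1\mp q_v^{-1})^{-z}(1\mp a_v)^{-1}.
\]
Then $E_v^+=1+O(q_v^{-2})$ and $E_v^-=zq_v^{-1}+a_v+O(q_v^{-2})$. Lemma \ref{lem:F} holds
with the same proof, except that $L^S(\xi,\chi)^z$ is multiplied by
\[
A_\chi(\xi)=\prod_{v\in\cP}\bigl(1-\chi(v)q_v^{-(\xi+\alpha-1)}\bigr)^{-1}.
\]
The estimate \eqref{eq:B} is uniform in $\alpha$, $\cP$ and $S$. In particular, if
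$q_0$ is large then $B_1(s_0,1-s_0)\ne0$ for all $\alpha$ and $\cP$.

Let $\Re\alpha>2$. Then $A_\chi(\xi)$ is bounded for $\Re\xi\ge3/5$, uniformly in
$\chi$ and $\cP$. So \eqref{eq:key} and \eqref{eq:J} hold for $H^\cP$, and we may take
$b=3/5$. Indeed \eqref{eq:dyadic}, with $\theta=1/5$, follows from \eqref{eq:Om}
together with \eqref{eq:fourth}, or with Lemma \ref{lem:little} when $\Theta=1/2$. By
dominated convergence we may let a finite $\cP$ increase to the set of all
$v\notin S$. For this set $A_\chi(\xi)=L^S(\xi+\alpha-1,\chi)$, and we obtain
\begin{multline}\label{eq:contra}
0=\sum_{\chi\ne1}I_\chi(s_0)+\frac1{2\pi i}\int_{(1/10)}\Omega_1(s_0,u)\,du
+2^{-\#S}\kappa_SC_1(s_0)W(s_0-1)\\
+g^*(s_0,1)\,\zeta^S(2-2s_0)\,\zeta^S(s_0+\tfrac12)^z\,B_1(s_0,1-s_0)\,
\zeta^S(s_0+\alpha-\tfrac12),
\end{multline}
where $I_\chi$, $\Omega_1$, $C_1$ and $B_1$ now depend on $\alpha$.

The three terms in the first line continue holomorphically to $\Re\alpha>1$. For the
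second term this holds because $\Re\xi>1$ on the contour, and for the third it is
clear. In the first, $\Re\xi=3/5$ and $\Re(\xi+\alpha-1)>3/5$. If $z\le3$ is a
non-negative integer, the integrand contains at most four $L$-functions, so
\eqref{eq:fourth} and H\"older's inequality still give \eqref{eq:dyadic}, locally
uniformly in $\alpha$. If $\Theta=1/2$, Lemma \ref{lem:little} does the same.

The last term of \eqref{eq:contra}, however, has a pole at $\alpha=3/2-s_0$, since
its other factors are holomorphic in $\alpha$ and non-zero. This point lies in
$\Re\alpha>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) By Theorem \ref{thm:smooth} the infimum is at most $\Theta_k/2$. Let
$a<\Theta_k/2$, and choose a zero $\rho$ of $\zeta_k$ with $\Re\rho\ge1/2$ and
$\Re\rho>2a$. If $(1+\rho)/2$ is also a zero, replace $\rho$ by it, and repeat. This
increases the real part, and it terminates because $\zeta_k$ has no zeros near $1$.
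Now $s_0=\rho/2$ satisfies the hypotheses of Proposition \ref{prop:nonvan}. Taking
the resulting $S$ and $\eta$ as $L_S$, we see from \eqref{eq:Z} with $S'=S$ that $Z$
has a pole at $s_0$.

Choose $\Phi$ with $\wt\Phi(s_0)\ne0$. For $\sigma>1$,
\[
Z(s)\wt\Phi(s)=\int_0^\infty\sum_{F\in\cQ(L_S)}L(1,\chi_F)^z\Phi(D_F/X)\,X^{-s-1}dX,
\]
and the sum vanishes for small $X$. If $E(X)\ll X^a$, the right side would continue
to $\sigma>a$ with poles only at $1$ and $1/2$. This contradicts the pole at $s_0$.

(2) If $\Theta=1/2$, then $\zeta_k((1+\rho)/2)\ne0$ for every non-real zero $\rho$.
So Proposition \ref{prop:nonvan} applies to $s_0=\rho/2$ and gives the pole. The
Mellin transform of an integral along a loop around a real segment is holomorphic
off the real axis. Hence, as in (1), no secondary term of this kind leaves an error
$O(X^a)$ with $a<1/4$.
\end{proof}

\end{document}
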